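\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\DeclareMathOperator{\tr}{tr}

\title{On the operator norm error of the sample covariance matrix:\\
a short proof of the effective rank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bunea and Xiao bounded the operator norm error of the sample covariance matrix
of sub-Gaussian data in terms of the effective rank of the population matrix.
We give a short, self-contained proof of their theorem, in the stronger,
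logarithm-free form due to Koltchinskii and Lounici. The proof evaluates the
error matrix at two independent Gaussian vectors and estimates a single moment,
whose order is proportional to the effective rank. It uses no matrix
concentration inequality, net, chaining or entropy argument. It has explicit
constants, holds for every sample size and dimension, and allows for centering
by the sample mean. The companion bounds for the Frobenius norm and the trace
follow from the same scalar estimate.
\end{abstract}

\noindent\textit{Keywords:} covariance matrix; effective rank; Gaussian
moments; high dimensions; operator norm.

\section{Introduction}

The sample covariance matrix $\Sigma_n$ of $n$ observations in $\R^p$ can be
close to the population matrix $\Sigma$ even when $p$ is much larger than $n$.
For sub-Gaussian data, the relative error is controlled by the \emph{effective
rank}
\[
r_e(\Sigma)=\frac{\tr(\Sigma)}{\|\Sigma\|_2},
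\]
where $\|\cdot\|_2$ is the operator norm. Bunea and Xiao
\cite[Theorem 2.2]{BX} proved that, with probability at least $1-4n^{-1}$,
\begin{equation}\label{BXbound}
\|\Sigma_n-\Sigma\|_2\le C\,\|\Sigma\|_2\,
\max\biggl\{\sqrt{\frac{r_e(\Sigma)\ln pn}{n}},\
\frac{r_e(\Sigma)\ln pn}{n}\biggr\},
\end{equation}
where $C$ depends only on a sub-Gaussian constant. They also bounded the second
moment of the error. This theorem and its Frobenius norm companion supply the
noise levels for their study of the scree plot and of functional PCA.
Koltchinskii and Lounici \cite{KL} later removed the logarithm.

We prove the logarithm-free bound, and hence \eqref{BXbound}, in three steps.
Write $\Delta=\Sigma_n-\Sigma$, and let $m_k=1\cdot3\cdots(2k-1)$ be the $2k$th
moment of a standard normal variable.
\begin{enumerate}
\item[(1)] For fixed vectors $u$ and $v$, a scalar calculation gives
$\E(u'\Delta v)^{2k}\le\delta_k^{2k}(u'\Sigma u)^k(v'\Sigma v)^k$, with
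$\delta_k$ of order $\max\{\sqrt{k/n},k/n\}$.
\item[(2)] Substituting independent standard Gaussian vectors $g$ and $h$ for
$u$ and $v$ gives
\[
m_k^2\,\E\|\Delta\|_2^{2k}\le\E(g'\Delta h)^{2k}
\le\delta_k^{2k}\bigl\{\E(g'\Sigma g)^k\bigr\}^2 .
\]
\item[(3)] If $k\ge r_e(\Sigma)$, then
$\E(g'\Sigma g)^k\le m_k(4\|\Sigma\|_2)^k$. The factors $m_k$ cancel, and the
$L^{2k}$ norm of $\|\Delta\|_2$ is at most $4\delta_k\|\Sigma\|_2$.
\end{enumerate}
Markov's inequality then gives the tail bound.

Table~\ref{table1} lists the tools behind earlier proofs. Bunea and Xiao verify
the hypotheses of a matrix Bernstein inequality of Tropp \cite{Tropp}, which
rests on Lieb's concavity theorem. Lounici \cite{Lounici} reached a bound of the
same order independently, with another version of that inequality. The
logarithm-free sub-Gaussian bound was first obtained by generic chaining
\cite{KL}, and it also follows from the matrix deviation inequality of Liaw
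\textit{et al.}\ \cite{LMPV}. Van Handel \cite{vH} gave a short argument for
Gaussian data.

\begin{table}[ht]
\centering\small
\caption{Proofs of effective rank bounds in operator norm}\label{table1}
\smallskip
\begin{tabular}{llll}
\hline
Proof & Data & Logarithm & Main tools\\
\hline
\cite{BX,Lounici} & sub-Gaussian & yes & matrix Bernstein inequality\\
\cite{KL,LMPV} & sub-Gaussian & no & chaining, majorizing measure theorem\\
\cite{vH} & Gaussian & no & decoupling, Gaussian comparison\\
\cite{Zh} & sub-Gaussian & no & entropy duality, truncated Gaussian posteriors\\
This paper & sub-Gaussian & no & scalar moments, Fubini's theorem\\
\hline
\end{tabular}
\end{table}

The simplest earlier proof known to us for sub-Gaussian data is that of
Zhivotovskiy \cite{Zh}, which develops the PAC-Bayesian method of Catoni and
coauthors. It also tests the error against a pair of independent Gaussian
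vectors, which serve as a prior. It works with exponential moments of
$u'\Delta v$, and these are under control only for $u$ and $v$ in a bounded set.
It therefore passes through the variational formula for entropy, constructs a
family of truncated Gaussian posteriors, bounds their normalizing constants and
Kullback--Leibler divergences, and tunes the free parameters. The bound in step
(1) holds for \emph{all} $u$ and $v$, so it can be integrated directly against
the Gaussian law. None of those steps is then needed, and the only parameter is
$k$.

The ingredients of our proof have precedents. Step (1) is a standard
Bernstein-type estimate. The first inequality in step (2) is the matrix case of
Lemma 2.2 of Dartois and McKenna \cite{DM}, who relate it to the estimates for
Gaussian chaoses of Lata{\l}a \cite{Latala}. They use it in a moment method for
injective norms of random tensors, with test vectors uniform on spheres and
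bounds expressed in the ambient dimensions. For vectors, averaging of this kind
goes back at least to the computation of the summing norms of Euclidean space
by Gordon \cite{Gordon}; see also Lata{\l}a and Nayar \cite{LN}. Our
contribution is to combine such averaging with a scalar bound expressed in the
quadratic form of $\Sigma$, so that step (3) replaces the dimension by the
effective rank. We have not found this proof in the literature.

Section~\ref{sec:results} states the results, and the Appendix proves them
without appeal to any of the works cited. Throughout, $\|\cdot\|$ is the
Euclidean norm, $\|\cdot\|_F$ is the Frobenius norm, a prime denotes
transposition, and $\|Y\|_{L^q}=(\E|Y|^q)^{1/q}$. We abbreviate $r_e(\Sigma)$ to
$r$ and set
\[
\varphi(x)=\max\{\sqrt x,\,x\},\qquad x\ge0 .
\]
Note that $r\ge1$, that $\varphi$ is increasing, and that
$\varphi(ax)\le a\varphi(x)$ for $a\ge1$.

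\section{Error bounds for the sample covariance matrix}\label{sec:results}

\subsection{The sub-Gaussian assumption}

Let $X\in\R^p$ have mean zero and covariance matrix $\Sigma\ne0$, possibly
singular. For a real random variable $Y$, put
$\|Y\|_{\psi_2}=\sup_{j\ge1}j^{-1/2}\|Y\|_{L^j}$. Our only hypothesis is the one
made in \cite{BX}.

\begin{assumption}\label{as1}
For some $c_0>0$ and every $u\in\R^p$, we have
$c_0\|u'X\|_{\psi_2}^2\le u'\Sigma u$.
\end{assumption}

It will be used in the form
\begin{equation}\label{mom}
\E(u'X)^{2j}\le\bigl(2j\,u'\Sigma u/c_0\bigr)^j,\qquad j=1,2,\dots.
\end{equation}

\subsection{Accuracy in terms of the effective rank}

Given independent copies $X_1,\dots,X_n$ of $X$, define
\[
\bar X=\frac1n\sum_{i=1}^nX_i,\qquad
\Sigma_n=\frac1n\sum_{i=1}^n(X_i-\bar X)(X_i-\bar X)' .
\]

\begin{theorem}\label{t:operator}
Let Assumption~\ref{as1} hold. For every $t\ge1$, with probability at least
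$1-e^{-t}$,
\begin{equation}\label{tail}
\|\Sigma_n-\Sigma\|_2\le\frac{360}{c_0}\,\|\Sigma\|_2\,
\varphi\Bigl(\frac{r+t}{n}\Bigr).
\end{equation}
Moreover,
\begin{equation}\label{second}
\bigl(\E\|\Sigma_n-\Sigma\|_2^2\bigr)^{1/2}\le\frac{432}{c_0}\,\|\Sigma\|_2\,
\varphi\Bigl(\frac rn\Bigr).
\end{equation}
\end{theorem}

The operator norm theorem of Bunea and Xiao is an immediate consequence.

\begin{cor}\label{c:BX}
Let Assumption~\ref{as1} hold and let $C=720/c_0$. Then \eqref{BXbound} holds
with probability at least $1-4n^{-1}$. If $p\ge2$, then also
\[
\E\|\Sigma_n-\Sigma\|_2^2\le C^2\,\|\Sigma\|_2^2\,
\max\biggl\{\frac{r\ln p}{n},\Bigl(\frac{r\ln p}{n}\Bigr)^2\biggr\}.
\]
\end{cor}

Their bounds for the Frobenius norm and the trace
\cite[Theorems 2.1 and 2.3]{BX} need only step (1).

\begin{theorem}\label{t:frobenius}
Let Assumption~\ref{as1} hold, and let $Z$ be either $\|\Sigma_n-\Sigma\|_F$ or
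$|\tr(\Sigma_n)-\tr(\Sigma)|$. With probability at least $1-n^{-1}$,
\[
Z\le\frac{126}{c_0}\,\tr(\Sigma)\sqrt{\frac{\ln n}{n}} .
\]
Moreover, $\E Z^2\le(54/c_0)^2\{\tr(\Sigma)\}^2/n$.
\end{theorem}

\begin{rem}
\begin{enumerate}
\item[(i)] The statements in \cite{BX} carry constants that depend only on $c_0$
and are not given numerical values. Ours are explicit but not optimized.
\item[(ii)] Two expectation bounds in \cite{BX} need a small correction. The one
in their Theorem 2.2 vanishes at $p=1$, which explains the restriction in
Corollary~\ref{c:BX}; inequality \eqref{second} covers every $p$. The one in
their Theorem 2.1 is printed with $n^{-2}$ where $n^{-1}$ is meant, as in their
Proposition A.3. Both corrections are forced by the example $X\sim N(0,1)$, for
which $\E(\Sigma_n-\Sigma)^2=(2n-1)/n^2$.
\item[(iii)] Sharper tail bounds for the Frobenius norm have been obtained by
Chen and Sanz-Alonso \cite{CS}, using much heavier tools.
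\item[(iv)] Theorem 1 of \cite{Zh} is stated for $n\ge4r+t$, and applies to
averages of positive semi-definite random matrices of any rank. Our proof covers
such averages too, for every $n$; see Remark~\ref{r:psd}.
\end{enumerate}
\end{rem}

\appendix
\section{Technical proofs}

\subsection{Two Gaussian lemmas}

Let $g$ and $h$ be independent standard Gaussian vectors in $\R^p$, and let $k$
be a positive integer. Recall that $m_k=\prod_{j=0}^{k-1}(1+2j)$, so that
$\E(x'g)^{2k}=m_k\|x\|^{2k}$ for every $x\in\R^p$. The first lemma is a case of
\cite[Lemma 2.2]{DM}.

\begin{lem}\label{l:test}
For every $p\times p$ matrix $A$, we have
$m_k^2\|A\|_2^{2k}\le\E(g'Ah)^{2k}$.
\end{lem}

\begin{proof}
Choose a unit vector $w$ with $\|Aw\|=\|A\|_2$. Integrating first over $h$ and
then over $g$,
\[
\E(g'Ah)^{2k}=m_k\,\E\|A'g\|^{2k}\ge m_k\,\E(g'Aw)^{2k}=m_k^2\|A\|_2^{2k}.
\qedhere
\]
\end{proof}

\begin{lem}\label{l:quad}
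If $k\ge r$, then $\E(g'\Sigma g)^k\le m_k(4\|\Sigma\|_2)^k$.
\end{lem}

\begin{proof}
By rotation invariance, $g'\Sigma g$ has the law of $Q=\sum_i\lambda_ig_i^2$,
where the $\lambda_i$ are the eigenvalues of $\Sigma$. The power $Q^j$ is a
nonnegative combination of monomials $M=\prod_ig_i^{2a_i}$ with $\sum_ia_i=j$.
For each of them $\E(g_i^2M)=(1+2a_i)\E M$, and so
\[
\E(QM)=\sum_i\lambda_i(1+2a_i)\,\E M\le\|\Sigma\|_2(r+2j)\,\E M .
\]
Hence $\E Q^{j+1}\le\|\Sigma\|_2(r+2j)\E Q^j$. Iterating, and using
$1\le r\le k$,
\[
\frac{\E Q^k}{m_k\|\Sigma\|_2^k}
\le\prod_{j=0}^{k-1}\Bigl(1+\frac{r-1}{1+2j}\Bigr)
\le\prod_{j=0}^{k-1}\Bigl(1+\frac{k-1}{1+j}\Bigr)
=\binom{2k-1}{k}\le4^k. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{t:operator}}

We write $\Delta=\Sigma_n-\Sigma$ and
$\delta_k=54\,c_0^{-1}\varphi(k/n)$. The following scalar estimate is the only
place where the distribution of the data enters.

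\begin{prop}\label{p:scalar}
Let Assumption~\ref{as1} hold. For all $u,v\in\R^p$ and all integers $k\ge1$,
\[
\|u'\Delta v\|_{L^{2k}}\le\delta_k\,(u'\Sigma u)^{1/2}(v'\Sigma v)^{1/2}.
\]
\end{prop}

\begin{proof}
If $u'\Sigma u=0$ or $v'\Sigma v=0$, then $u'\Delta v=0$ almost surely.
Otherwise, rescale so that $u'\Sigma u=v'\Sigma v=c_0$. By \eqref{mom}, the
variables $\xi=u'X$ and $\eta=v'X$ then have $2j$th moments at most $(2j)^j$.
With $\xi_i=u'X_i$, $\eta_i=v'X_i$ and bars denoting sample means,
\begin{equation}\label{split}
u'\Delta v=\frac1n\sum_{i=1}^n\{\xi_i\eta_i-\E(\xi\eta)\}-\bar\xi\,\bar\eta .
\end{equation}

Both terms are handled by one expansion. Let $W_i$ and $\widetilde W_i$,
$1\le i\le n$, be independent copies of a variable $W$. The differences
$W_i-\widetilde W_i$ have vanishing odd moments, and their $2j$th moments are at
most $4^j\E W^{2j}$. Jensen's inequality and the multinomial formula give
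\begin{equation}\label{expand}
\E\Bigl\{\sum_{i=1}^n(W_i-\E W)\Bigr\}^{2k}
\le\E\Bigl\{\sum_{i=1}^n(W_i-\widetilde W_i)\Bigr\}^{2k}
\le4^k(2k)!\sum_{j_1+\dots+j_n=k}\ \prod_{i=1}^n\frac{\E W^{2j_i}}{(2j_i)!},
\end{equation}
where the $j_i$ are nonnegative integers. Below we use the elementary bounds
$j^j\le e^jj!$ and $j^j\le(2j)!/j!\le(2j)^j$.

First take $W=\xi\eta$. By the Cauchy--Schwarz inequality,
$\E W^{2j}\le(4j)^{2j}\le(2e)^{2j}(2j)!$. Each product in \eqref{expand} is
therefore at most $(2e)^{2k}$, and there are
$\binom{n+k-1}{k}\le(n+k)^k/k!$ of them. Thus \eqref{expand} is at most
$(4e)^{2k}\{2k(n+k)\}^k$, and the first term in \eqref{split} has $L^{2k}$ norm
at most
\[
4e\,\frac{\sqrt{2k(n+k)}}{n}\le8e\,\varphi(k/n).
\]

Next take $W=\xi$, so that $\E W=0$ and $\E W^{2j}/(2j)!\le2^j/j!$. The sum of
products in \eqref{expand} is at most $(2n)^k/k!$, so \eqref{expand} is at most
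$(16nk)^k$. This says that $\|\bar\xi\|_{L^{2k}}^2\le16k/n$, and the same holds
for $\bar\eta$. Applying these bounds with $2k$ in place of $k$,
\[
\|\bar\xi\,\bar\eta\|_{L^{2k}}\le\|\bar\xi\|_{L^{4k}}\|\bar\eta\|_{L^{4k}}
\le32k/n\le32\,\varphi(k/n).
\]
Since $8e+32<54$, we obtain
$\|u'\Delta v\|_{L^{2k}}\le54\varphi(k/n)=\delta_kc_0$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:operator}]
Let $k\ge r$ be an integer, and take $g$ and $h$ independent of the sample. We
apply Lemma~\ref{l:test} conditionally on the sample, then
Proposition~\ref{p:scalar} conditionally on $(g,h)$, and finally
Lemma~\ref{l:quad}. All integrands are nonnegative, so Fubini's theorem applies
and gives
\[
m_k^2\,\E\|\Delta\|_2^{2k}\le\E(g'\Delta h)^{2k}
\le\delta_k^{2k}\,\E(g'\Sigma g)^k\,\E(h'\Sigma h)^k
\le m_k^2\,(4\delta_k\|\Sigma\|_2)^{2k}.
\]
Dividing by $m_k^2$,
\begin{equation}\label{key}
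\bigl(\E\|\Delta\|_2^{2k}\bigr)^{1/(2k)}
\le\frac{216}{c_0}\,\|\Sigma\|_2\,\varphi(k/n).
\end{equation}
The choice $k=\lceil r\rceil\le2r$ gives \eqref{second}. For \eqref{tail}, take
$k=\lfloor r+t\rfloor$, which is at least $\max\{r,t\}$ because $r,t\ge1$. By
Markov's inequality, $\|\Delta\|_2$ exceeds $\sqrt e$ times the right-hand side
of \eqref{key} with probability at most $e^{-k}\le e^{-t}$. It remains to note
that $216\sqrt e<360$.
\end{proof}

\begin{rem}\label{r:psd}
Let $M_1,\dots,M_n$ be independent copies of a positive semi-definite random
matrix $M$ with mean $\Sigma$. Suppose that
$\|u'Mu\|_{L^j}\le2j\,u'\Sigma u/c_0$ for all $u$ and all integers $j\ge1$. Since
$(u'Mv)^2\le(u'Mu)(v'Mv)$, the variable $W=u'Mv$ satisfies
$\E W^{2j}\le(4j)^{2j}$ when $u'\Sigma u=v'\Sigma v=c_0$. This is all that was
used about $\xi\eta$ above, and there is now no centering term. Hence
Theorem~\ref{t:operator} holds with $n^{-1}\sum_iM_i$ in place of $\Sigma_n$.
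\end{rem}

\subsection{Proofs of Corollary \ref{c:BX} and Theorem \ref{t:frobenius}}

\begin{proof}[Proof of Corollary \ref{c:BX}]
The probability statement is void for $n\le4$. For $n\ge5$, apply \eqref{tail}
with $t=\ln n$ and use $r+\ln n\le2r\ln pn$. The expectation bound follows from
\eqref{second}, because $\varphi(r/n)\le\varphi(r\ln p/n)/\ln2$ for $p\ge2$ and
$432/\ln2<720$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:frobenius}]
Applied to coordinate vectors, Proposition~\ref{p:scalar} reads
$\|\Delta_{ij}\|_{L^{2k}}\le\delta_k(\Sigma_{ii}\Sigma_{jj})^{1/2}$. By the
triangle inequality,
\[
\Bigl\|\sum_{i,j}\Delta_{ij}^2\Bigr\|_{L^k}\le\delta_k^2\{\tr(\Sigma)\}^2,
\qquad
\Bigl\|\sum_i\Delta_{ii}\Bigr\|_{L^{2k}}\le\delta_k\tr(\Sigma).
\]
Thus $\|Z\|_{L^{2k}}\le\delta_k\tr(\Sigma)$ for either choice of $Z$, and $k=1$
gives the expectation bound. The probability statement is void for $n=1$. For
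$n\ge2$, take $k=\lceil\ln n\rceil\le\min\{n,2\ln n\}$, so that
$\varphi(k/n)\le\sqrt{2\ln n/n}$. Markov's inequality gives
$\P\{Z>\sqrt e\,\delta_k\tr(\Sigma)\}\le e^{-k}\le n^{-1}$, and
$54\sqrt{2e}<126$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BX} Bunea, F. and Xiao, L. (2015). On the sample covariance matrix
estimator of reduced effective rank population matrices, with applications to
fPCA. \textit{Bernoulli} \textbf{21} 1200--1230.

\bibitem{CS} Chen, J. and Sanz-Alonso, D. (2026). Sharp Frobenius-norm
concentration for sample moment tensors. Preprint, arXiv:2608.11084.

\bibitem{DM} Dartois, S. and McKenna, B. (2026). A moment-based approach to the
injective norm of random tensors. Preprint, arXiv:2603.01342.

\bibitem{Gordon} Gordon, Y. (1969). On $p$-absolutely summing constants of
Banach spaces. \textit{Israel J. Math.} \textbf{7} 151--163.

\bibitem{KL} Koltchinskii, V. and Lounici, K. (2017). Concentration
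inequalities and moment bounds for sample covariance operators.
\textit{Bernoulli} \textbf{23} 110--133.

\bibitem{Latala} Lata{\l}a, R. (2006). Estimates of moments and tails of
Gaussian chaoses. \textit{Ann. Probab.} \textbf{34} 2315--2331.

\bibitem{LN} Lata{\l}a, R. and Nayar, P. (2019). Hadamard products and moments
of random vectors. arXiv:1907.09812.

\bibitem{LMPV} Liaw, C., Mehrabian, A., Plan, Y. and Vershynin, R. (2017). A
simple tool for bounding the deviation of random matrices on geometric sets. In
\textit{Geometric Aspects of Functional Analysis}. Lecture Notes in Math.
\textbf{2169} 277--299. Springer.

\bibitem{Lounici} Lounici, K. (2014). High-dimensional covariance matrix
estimation with missing observations. \textit{Bernoulli} \textbf{20}
1029--1058.

\bibitem{Tropp} Tropp, J.A. (2012). User-friendly tail bounds for sums of random
matrices. \textit{Found. Comput. Math.} \textbf{12} 389--434.

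\bibitem{vH} van Handel, R. (2017). Structured random matrices. In
\textit{Convexity and Concentration}. IMA Vol. Math. Appl. \textbf{161}
107--156. Springer.

\bibitem{Zh} Zhivotovskiy, N. (2024). Dimension-free bounds for sums of
independent matrices and simple tensors via the variational principle.
\textit{Electron. J. Probab.} \textbf{29}. arXiv:2108.08198.

\end{thebibliography}
\end{document}
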